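# Short Proofs of the Markov Properties and Do-calculus for Stochastic Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boeken and Mooij (2026) showed that the sample paths of an additive-noise stochastic differential equation (SDE) obey the $d$-separation Markov property of its causal graph, also in the presence of cycles. Their proof passes through Euler schemes, Brownian bridges and convergence in total variation. We give a direct proof: a separation cuts the relevant part of the graph into two sides with independent noise, and the Girsanov density has one factor for each side. A second proof needs no stochastic calculus, and extends the theorem to arbitrary continuous additive noise, which may be degenerate or non-Gaussian. The same cut yields the other two core results of Boeken and Mooij, the $\sigma$-separation Markov property and the do-calculus, in their full generality.

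## 1 Introduction

The causal graph of a system of SDEs records which processes enter which equations. A *Markov property* turns separations in this graph into conditional independencies between sample paths, and the *do-calculus* turns them into identities between observational and interventional distributions. Boeken and Mooij (2026) established both for $\sigma$-separation, building on Forré and Mooij (2017, 2020) and Bongers et al. (2021). Their most demanding result, and our main subject, is the stronger $d$-separation Markov property for additive Brownian noise. They prove it for an Euler scheme, extend it to an interpolated scheme using Brownian bridges, establish convergence in total variation by comparing Girsanov densities, and apply a closure theorem of Lauritzen (2024).

Conditional independence of paths has also been derived by factorising a likelihood. Didelez (2008) does so for point processes. Closest to our first proof are Lacker et al. (2021), who factorise the Girsanov density of diffusions with independent noises on an undirected graph and obtain a second-order Markov random field. Versions for jump processes and Gaussian noise are due to Ganguly and Ramanan (2022) and Hu et al. (2024). Sakthivadivel (2026) gives a two-factor version for a sensor–actuator loop, assuming that the likelihoods exist. These diffusion results do not address $d$-separation in directed mixed graphs, but the idea of factorising the density belongs to this literature. Spirtes (1995) used its finite-dimensional counterpart for linear cyclic models.

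On the graphical side we use a variant of the ancestral criterion of Lauritzen et al. (1990). For $d$-separation it is the edge-deletion test found in Darwiche (2009), and it is closely related to the topological separation from which Heymann et al. (2021) derive a do-calculus. We prove the version that we need.

### 1.1 Contributions

We adopt the definitions of Boeken and Mooij (2026) and use none of their lemmas. One graphical fact (Lemma 3.2) leads to the following.

1. *A direct proof of the $d$-separation Markov property.* Theorem 3.7 follows from Lemma 3.2 and one change of measure (Lemma 3.6), for which Girsanov's theorem with a bounded drift suffices. No discretisation, moment estimate or acyclic Markov property is needed.
2. *A proof without stochastic calculus.* Theorem 3.8 contains Theorem 3.7 and allows any continuous additive noise. Its proof uses finite-dimensional Gaussian densities and the inequalities of Grönwall, Doob and Pinsker. To our knowledge this extension is new.
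3. *The $\sigma$-separation Markov property and the do-calculus.* Theorems 3.5 and 4.1 both follow from one induction (Lemma 3.4), without acyclification or auxiliary systems of SDEs.

These three parts can be read independently. Theorem 3.7 is proved in the main text, and the remaining proofs are in the appendix.

### 1.2 Example: the repressilator

The running example of Boeken and Mooij is a gene network whose mRNA and protein levels form the cycle
$$M_{lacI}\to P_{lacI}\to M_{tetR}\to P_{tetR}\to M_{cI}\to P_{cI}\to M_{lacI},$$
with a reporter gene downstream. Each variable has its own noise. Suppose that the paths of $M_{lacI}$ and $M_{tetR}$ are observed, and divide the cycle into
$$U_1=\{P_{lacI},M_{tetR}\},\qquad U_2=\{P_{tetR},M_{cI},P_{cI},M_{lacI}\}.$$
The two sides share no noise, and each affects the other only through an observed path. We will see that every separation has this form, and that the two sides are independent given the observed paths.

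## 2 Systems of causal SDEs

Fix $T<\infty$ and finite disjoint sets $V$ and $W$ of endogenous and exogenous indices. For an index set $S$, let $\mathcal X_S=D([0,T],\mathbb R)^S$ be the standard Borel space of càdlàg paths. A *system of causal SDEs* $\mathcal D$ consists of independent semimartingales $(X_w)_{w\in W}$ and equations
$$X_v(t)=f_v(t,X_{\alpha(v)})+\int_0^t g_v(s-,X_v,X_{\beta(v)})\,\mathrm dh_v(s,X_{\gamma(v)}),\qquad v\in V,$$
where $\alpha(v),\beta(v)\subseteq V\cup W$ and $\gamma(v)\subseteq W$. Boeken and Mooij read the integral pathwise, so that each equation takes the form $X_v=\Phi_v(X_V,X_W)$ with $\Phi_v$ Borel. The intervention $\mathrm{do}(X_B=x_B)$ replaces the equations for $B$ by $X_B=x_B$.

The *augmented causal graph* $G^+$ on $V\cup W$ has an edge $u\to v$ when $f_v$, $g_v$ or $h_v$ depends on $x_u$. Thus $\Phi_v$ depends only on the coordinates $u$ with $u\to v$. The *causal graph* $G$ on $V$ keeps the directed edges within $V$, and has $u\leftrightarrow v$ when $u\ne v$ share a parent in $W$.

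We write $\mathrm{pa}(S)$ for the vertices outside $S$ with a directed edge into $S$, and $\mathrm{pa}^+(S)$ when the graph is $G^+$. The set of ancestors $\mathrm{Anc}(S)$ includes $S$. We abbreviate strongly connected component to SCC.

### 2.1 Solvability

A map between path spaces is *adapted* if its value at time $t$ depends only on its arguments up to time $t$. In the definition of solvability, an *adapted process* is a Borel adapted function of $X_W$. Solutions are taken in this class.

**Definition 2.1.** $\mathcal D$ is *essentially uniquely solvable w.r.t.* $O\subseteq V$ if there is a Borel adapted map $I:\mathcal X_{V\setminus O}\times\mathcal X_W\to\mathcal X_O$ with the following property. For every adapted process $Y$ in $\mathcal X_{V\setminus O}$, the process $I(Y,X_W)$ a.s. solves $x_O=\Phi_O(x_O,Y,X_W)$, and every adapted solution of this equation equals it a.s.

If this holds for every SCC of $G$, then solving the SCCs in topological order gives an a.s. unique solution of $\mathcal D$. If it holds for every $O$, the same is true under $\mathrm{do}(X_B=x_B)$, with $S\setminus B$ in place of each SCC $S$.

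The map $I$ may involve all exogenous variables. The next lemma removes the superfluous ones.

**Lemma 2.2.** *Let $\mathcal D$ be essentially uniquely solvable w.r.t. $O$. There is a Borel map $J_O$ such that every adapted process $X_V$ that solves the equations for $O$ satisfies $X_O=J_O(X_{\mathrm{pa}^+(O)})$ a.s.*

### 2.2 Additive noise

**Assumption 2.3.** With $d=|V|$, the system has the form
$$X_V(t)=\xi(t)+\int_0^t\mu(s,X_V(s))\,\mathrm ds,\tag{1}$$
where

- (i) $\mu:[0,T]\times\mathbb R^d\to\mathbb R^d$ is continuous, and $|\mu(t,x)-\mu(t,x')|\le K|x-x'|$ for a constant $K$;
- (ii) $\xi=X^0+\Sigma X_\gamma$, where $\Sigma\in\mathbb R^{d\times d}$ is invertible and $X_\gamma$ is a standard Brownian motion. The components of $X^0$ and $X_\gamma$ are the independent exogenous variables.

This covers the additive-noise class of Boeken and Mooij, whose time-dependent Lipschitz constant is càdlàg and hence bounded. We do not need their condition $\mathbb E|X^0|^2<\infty$.

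Here $u\to v$ when $\mu_v$ depends on $x_u$, and $u\leftrightarrow v$ when $\Sigma_{uw}\Sigma_{vw}\neq0$ for some $w$. By Picard iteration and Grönwall's inequality, (1) has exactly one solution $\Gamma(\xi)$ for each continuous path $\xi$, and $\Gamma$ is continuous.

## 3 Graphical Markov properties

Consider a walk, possibly of length zero, in a directed mixed graph. An interior vertex of the walk is a *collider* if both adjacent edges have an arrowhead at it. The walk is *$d$-blocked* by $C$ if it has an end-point in $C$, a collider outside $\mathrm{Anc}(C)$, or a non-collider in $C$. The definition of *$\sigma$-blocked* is the same, except that a non-collider counts only if it is the tail of an edge of the walk that leaves its SCC. We write $A\perp^d B\mid C$, respectively $A\perp^\sigma B\mid C$, if every walk from $A$ to $B$ is blocked.

**Definition 3.1 (Cut).** A *$C$-cut* is a pair of disjoint vertex sets $(U_1,U_2)$, not joined by any bidirected edge, such that
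$$\mathrm{pa}(U_1)\cup\mathrm{pa}(U_2)\subseteq C\subseteq U_1\cup U_2 .$$
It *respects SCCs* if $U_1$ and $U_2$ are unions of SCCs.

**Lemma 3.2.** *In a finite directed mixed graph, if $A\perp^dB\mid C$, then there is a $C$-cut with $A\subseteq U_1\cup C$ and $B\subseteq U_2\cup C$. If $A\perp^\sigma B\mid C$, there is such a cut that respects SCCs.*

**Example 3.3.** The sets of Section 1.2 form a cut for $P_{lacI}\perp^d P_{tetR}\mid M_{lacI},M_{tetR}$. No cut for this separation respects SCCs, since the two proteins lie on one cycle.

### 3.1 The $\sigma$-separation Markov property

If a cut respects SCCs, then $X_C$ can be revealed in finitely many steps, each computed from the noise of one side and what was revealed earlier. Such a step keeps the two noises conditionally independent. This is the rectangle property of communication protocols (Kushilevitz and Nisan, 1997).

**Lemma 3.4.** *Let $(U_1,U_2)$ be a $C$-cut of $G^+$ that respects SCCs. Let $X_V$ be any process such that $X_S=J_S(X_{\mathrm{pa}^+(S)})$ a.s. for each SCC $S$ of $G$, for some Borel maps $J_S$. Then there are Markov kernels $Q_1,Q_2$ with*
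$$\mathbb P(X_{U_1},X_{U_2}\mid X_C=y)=Q_1(y)\otimes Q_2(y).$$
*For a fixed graph, cut and law of $X_W$, the kernel $Q_i$ is constructed from the maps $J_S$ with $S\subseteq U_i$ alone.*

**Theorem 3.5** (Boeken and Mooij, 2026, Section 5.1)**.** *If $\mathcal D$ is essentially uniquely solvable w.r.t. each SCC of $G$, then for $A,B,C\subseteq V\cup W$,*
$$A\perp^\sigma_{G^+}B\mid C\implies X_A\perp\!\!\!\perp X_B\mid X_C.$$

### 3.2 The $d$-separation Markov property for additive-noise SDEs

When a cut passes through a cycle, its two sides interact continuously. We then use the following form of Girsanov's formula.

**Lemma 3.6.** *Let $\mu$ satisfy Assumption 2.3(i). Let $\xi$ be a Brownian motion with positive definite covariance matrix $a$, started at an independent random point. Then $\mathbb P(\Gamma(\xi)\in E)=\mathbb E[L\,\mathbf 1_E(\xi)]$ for all Borel sets $E$ of paths, where*
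$$L=\exp\Big(\int_0^T\mu^\top a^{-1}\mathrm d\xi-\frac12\int_0^T\mu^\top a^{-1}\mu\,\mathrm ds\Big)\tag{2}$$
*and $\mu$ is evaluated at $(s,\xi(s))$.*

**Theorem 3.7** (Boeken and Mooij, 2026, Section 5.2)**.** *Under Assumption 2.3, for $A,B,C\subseteq V$,*
$$A\perp^d_{G}B\mid C\implies X_A\perp\!\!\!\perp X_B\mid X_C.$$

*Proof.* Take the cut of Lemma 3.2 and put $U=U_1\cup U_2$. By Definition 3.1,
$$\mu_{U_i}(t,x)\text{ depends on $x$ only through }x_{U_i\cup C},\qquad \xi_{U_1}\perp\!\!\!\perp\xi_{U_2}.\tag{3}$$
In particular, $X_U$ solves a closed equation of the form (1), with noise $\xi_U$. The covariance of this Brownian motion is block diagonal. Its blocks $a_1,a_2$ are principal submatrices of $\Sigma\Sigma^\top$, so they are positive definite.

Apply Lemma 3.6 to this equation. By the block structure, $L=L_1L_2$, where $L_i$ is (2) formed with $\mu_{U_i}$, $a_i$ and $\mathrm d\xi_{U_i}$. The stochastic integral in $L_i$ is a limit in probability of Riemann sums, which by (3) involve only $\xi_{U_i\cup C}$. Hence $L_i=\ell_i(\xi_{U_i\setminus C},\xi_C)$ a.s. for a positive Borel function $\ell_i$.

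Write $y=x_C$ and $x_i=x_{U_i\setminus C}$. Let $\nu$ be the law of $\xi_C$, and let $\kappa_i(y,\cdot)$ be the law of $\xi_{U_i\setminus C}$ given $\xi_{U_i\cap C}=y_{U_i\cap C}$. By the independence in (3), $\xi_U$ has law $\nu(\mathrm dy)\,\kappa_1(y,\mathrm dx_1)\,\kappa_2(y,\mathrm dx_2)$. Therefore $X_U$ has law
$$\nu(\mathrm dy)\,\big[\ell_1(x_1,y)\,\kappa_1(y,\mathrm dx_1)\big]\,\big[\ell_2(x_2,y)\,\kappa_2(y,\mathrm dx_2)\big].$$
The masses of the two brackets are positive and their product has $\nu$-integral one, so both are finite for $\nu$-a.e. $y$. Normalising the brackets shows that $X_{U_1\setminus C}$ and $X_{U_2\setminus C}$ are independent given $X_C$. Since $A\subseteq U_1\cup C$ and $B\subseteq U_2\cup C$, the theorem follows. ∎

### 3.3 Arbitrary additive noise

The change of measure requires non-degenerate Brownian noise, but the theorem does not.

**Theorem 3.8.** *Theorem 3.7 remains true if Assumption 2.3(ii) is replaced by the following: the exogenous variables are independent with arbitrary laws, and each $\xi_v$ is a continuous process given by a Borel function of the exogenous parents of $v$.*

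This includes singular $\Sigma$, fractional Brownian noise, and ODEs with independent random initial values. In the repressilator, the independence of Section 1.2 therefore persists when some or all of the driving noises are switched off.

To prove it, we observe finitely many increments of $X_C$ with small Gaussian errors. If each side were driven by these readings in place of $X_C$, their likelihood would have one factor per side. We let the size of the errors grow exponentially in time, as in the weighted norm of Bielecki (1956), so that each new error hides the effect of all earlier ones. Comparing with a sequential model in total variation is also the strategy of Boeken and Mooij. Here the comparison is finite-dimensional and does not involve the law of $\xi$.

## 4 Do-calculus

Let $G_B$ be $G$ with a new vertex $R_v$ and an edge $R_v\to v$ for each $v\in B$. A cut that separates $A$ from $R_B$ keeps the intervention off the side of $A$. The last assertion of Lemma 3.4 then gives the rules for interventions.

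**Theorem 4.1** (Boeken and Mooij, 2026, Section 6)**.** *Suppose that $\mathcal D$ is essentially uniquely solvable w.r.t. all subsets of $V$. For pairwise disjoint $A,B,C\subseteq V$ the following hold.*

1. *If $A\perp^\sigma_GB\mid C$, then $\mathbb P(X_A\mid X_B,X_C)=\mathbb P(X_A\mid X_C)$, $\mathbb P(X_B,X_C)$-a.s.*
2. *If $A\perp^\sigma_{G_B}R_B\mid B\cup C$, and $\mathbb P(X_C\mid X_B=x_B)\ll\mathbb P(X_C\mid\mathrm{do}(X_B=x_B))$ for $\mathbb P(X_B)$-a.e. $x_B$, then*
$$\mathbb P(X_A\mid\mathrm{do}(X_B),X_C)=\mathbb P(X_A\mid X_B,X_C)\qquad\mathbb P(X_B,X_C)\text{-a.s.}$$
3. *If $A\perp^\sigma_{G_B}R_B\mid C$, and $x_B$ satisfies $\mathbb P(X_C)\ll\mathbb P(X_C\mid\mathrm{do}(X_B=x_B))$, then*
$$\mathbb P(X_A\mid\mathrm{do}(X_B=x_B),X_C)=\mathbb P(X_A\mid X_C)\qquad\mathbb P(X_C)\text{-a.s.}$$

## 5 Discussion

The original proof of Theorem 3.7 already computes a Girsanov density, in order to compare it with that of an Euler scheme. After restriction to a cut, that density displays the conditional independence by itself. This removes the Euler graph, the bridge decomposition, the convergence estimates and the closure theorem. Working with two sides also replaces the clique factorisation of Lacker et al. (2021), and handles shared noise with no further argument.

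### 5.1 Limitations and open problems

Both proofs of the $d$-separation Markov property use that the noise is additive. Boeken and Mooij conjecture the property for a wider class of systems without instantaneous cycles. Theorem 3.8 supplies one wider class, but says nothing about state-dependent diffusion coefficients. We have not treated their time-split systems or their conjectured $d$-separation do-calculus.

## Appendix A. Proofs of Section 2

*Proof of Lemma 2.2.* Assume $O\neq\emptyset$, and put $P=\mathrm{pa}^+(O)$ and $N=W\setminus P$. The equations for $O$ read $x_O=\Phi_O(x_O,x_P)$. Set the endogenous arguments of $I$ outside $P$ to the zero path, and write the result as $I(x_P,x_N)$. Identify $\mathcal X_O$ with $[0,1]$ by a Borel isomorphism, and define
$$J_O(x_P)=\int I(x_P,x'_N)\,\mathbb P(X_N\in\mathrm dx'_N).$$

Let $X_V$ be as in the statement and write $X_P=\varphi(X_{W\cap P},X_N)$. Let $X_N'$ be a copy of $X_N$ that is independent of $X_W$. For each fixed $x_N$, the input $\varphi(X_{W\cap P},x_N)$ is adapted, and $(X_{W\cap P},X'_N)$ has the law of $X_W$. Hence $I(\varphi(X_{W\cap P},x_N),X'_N)$ a.s. solves the equations for $O$ with that input.

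By Fubini's theorem, for almost every $x_N'$ the adapted process $I(X_P,x_N')$ a.s. solves $x_O=\Phi_O(x_O,X_P)$. So does $X_O$, and uniqueness gives $X_O=I(X_P,x'_N)$ a.s. Integrating over $x_N'$ gives $X_O=J_O(X_P)$ a.s. ∎

## Appendix B. Proofs of Section 3

*Proof of Lemma 3.2.* Work in the subgraph on $U=\mathrm{Anc}(A\cup B\cup C)$. Call an edge *closed* if it is directed with tail in $C$ and, in the case of $\sigma$-separation, also joins different SCCs. Call all other edges *open*. Let $U_1$ consist of the vertices reachable from $A\setminus C$ by walks of open edges, traversed in either direction, and let $U_2=U\setminus U_1$.

The set $U$ contains all parents of its vertices, and every edge between $U_1$ and $U_2$ is closed. So $(U_1,U_2)$ is a $C$-cut with $A\subseteq U_1\cup C$. In the case of $\sigma$-separation all edges within an SCC are open, so the cut respects SCCs. It remains to show that $U_1$ does not meet $B\setminus C$.

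Otherwise there is a walk of open edges from $A\setminus C$ to $B\setminus C$. Choose one with the fewest colliders outside $\mathrm{Anc}(C)$, counted with multiplicity. Its end-points do not block it, and as its edges are open, neither do its non-colliders. It therefore has a collider $v\notin\mathrm{Anc}(C)$.

Since $v\in U$, a directed path, possibly of length zero, leads from $v$ to $A$ or to $B$. This path avoids $C$, so its edges are open. Use it to replace the part of the walk between $v$ and $A$, or between $v$ and $B$, respectively. This removes the collider at $v$ and creates no new one, contradicting minimality. ∎

### B.1 Proofs of Section 3.1

We use disintegration with a parameter: for standard Borel spaces, every Markov kernel $\rho(y,\mathrm dz\,\mathrm d\omega)$ equals its $z$-marginal times a Markov kernel $\kappa(y,z,\mathrm d\omega)$ (Kallenberg, 2017, Theorem 1.25).

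*Proof of Lemma 3.4.* Put $\omega_i=X_{W\cap U_i}$. Fix a topological order $S_1,\dots,S_n$ of the SCCs of $G^+$ in $U_1\cup U_2$, and let $Y_k=X_{C\cap(S_1\cup\dots\cup S_k)}$. If $S_k\subseteq U_i$, then
$$X_{S_k}=F_k(\omega_i,Y_{k-1})\quad\text{a.s.},\tag{4}$$
where $F_k$ is composed of projections and maps $J_S$ with $S\subseteq U_i$. This is clear if $S_k$ is an exogenous vertex. Otherwise it follows by induction, because each parent of $S_k$ comes earlier and lies in $U_i$ or in $C$.

We construct kernels with $\mathbb P(\omega_1,\omega_2\mid Y_k)=\kappa_1^k(Y_k)\otimes\kappa^k_2(Y_k)$. For $k=0$, take the laws of the independent variables $\omega_1,\omega_2$. For $k\geq1$, suppose by symmetry that $S_k\subseteq U_1$.

Given $Y_{k-1}=y$, the new observation $z=X_{C\cap S_k}$ is a function of $\omega_1$ by (4), so $(z,\omega_1)$ is independent of $\omega_2$. We may thus keep $\kappa_2^k(y,z)=\kappa_2^{k-1}(y)$, and let $\kappa_1^k(y,z)$ be the conditional law of $\omega_1$ given $z$ under $\kappa_1^{k-1}(y)$. This step uses only $\kappa_1^{k-1}$ and $F_k$.

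Finally, $Y_n=X_C$. Let $Q_i(y)$ be the image of $\kappa_i^n(y)$ under the maps (4) with $S_k\subseteq U_i$. ∎

*Proof of Theorem 3.5.* Take the cut of $G^+$ from Lemma 3.2 and the maps $J_S$ from Lemma 2.2. Lemma 3.4 gives $X_{U_1}\perp\!\!\!\perp X_{U_2}\mid X_C$. The claim follows, since $A\subseteq U_1\cup C$ and $B\subseteq U_2\cup C$. ∎

### B.2 Proofs of Section 3.2

We use Girsanov's theorem in the following form (Karatzas and Shreve, 1988, Section 3.5). If $\beta$ is a standard $(\mathcal F_t)$-Brownian motion and $\theta$ is bounded and progressively measurable, then
$$L=\exp\Big(\int_0^T\theta^\top\mathrm d\beta-\frac12\int_0^T|\theta|^2\,\mathrm ds\Big)$$
satisfies $\mathbb E[L\mid\mathcal F_0]=1$, and $\beta-\int_0^\cdot\theta\,\mathrm ds$ is an $(\mathcal F_t)$-Brownian motion under $L\,\mathrm d\mathbb P$.

*Proof of Lemma 3.6.* First let $\mu$ be bounded. Take $\beta=a^{-1/2}(\xi-\xi(0))$ and $\theta(s)=a^{-1/2}\mu(s,\xi(s))$, in the augmented filtration of $\xi$. Under $L\,\mathrm d\mathbb P$, the process $\xi'=\xi-\int_0^\cdot\mu(s,\xi(s))\,\mathrm ds$ then has the law that $\xi$ has under $\mathbb P$. Since $\xi=\Gamma(\xi')$, the formula follows.

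For general $\mu$, let $\pi_r$ be the projection onto the closed ball of radius $r$. Define $\Gamma^r$ and $L^r$ using the bounded Lipschitz drift $\mu(t,\pi_r(x))$, and let $E_r$ consist of the paths in $E$ that stay in the ball.

The two drifts agree along such paths. Hence $\{\Gamma(\xi)\in E_r\}=\{\Gamma^r(\xi)\in E_r\}$ by uniqueness of solutions. Also $L=L^r$ a.s. on $\{\xi\in E_r\}$, because the Riemann sums agree there. So the formula holds for $E_r$, and monotone convergence as $r\to\infty$ gives it for $E$. ∎

### B.3 Proofs of Section 3.3

We use Pinsker's inequality, $(\int|p-q|)^2\le2\int p\log(p/q)$ for probability densities $p,q$. We also use Doob's inequality, $\mathbb E\max_{j\le k}|M_j|^2\le4\,\mathbb E|M_k|^2$ for a martingale $M$.

*Proof of Theorem 3.8.* Rescale time so that $T=1$. Take the cut of Lemma 3.2, for which (3) again holds, and discard the vertices outside $U=U_1\cup U_2$. Write $X=X_U$, $Y=X_C$ and $\xi_i=\xi_{U_i}$.

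**Step 1: Driving the system by a given path.** For a càdlàg path $y$ in $\mathbb R^C$, let $X^y$ be the unique solution of
$$X^y(t)=\xi(t)+\int_0^t\mu\big(s,X^y_{U\setminus C}(s),y(s)\big)\,\mathrm ds .$$
By (3), $X^y_{U_i}$ is a Borel function of $(\xi_i,y)$. Since $X^Y=X$, it suffices to prove $\xi_1\perp\!\!\!\perp\xi_2\mid Y$.

For $n\ge1$, put $\Delta_0x=x(0)$ and $\Delta_kx=x(\frac kn)-x(\frac{k-1}n)$. We have $\Delta_0X^y=\Delta_0X$, and almost everywhere $|(X^y-X)'|\le K|X^y-X|+K|y-Y|$. Grönwall's inequality gives a constant $c=c(K)$ with
$$|\Delta_kX^y-\Delta_kX|\le\frac cn\sup_{s<k/n}|y(s)-Y(s)|,\qquad1\le k\le n.\tag{5}$$

**Step 2: Noisy readings.** For $\lambda\in\mathbb N$, set
$$\sigma_k^2=\frac1n e^{\lambda(k/n-1)},\qquad w_n=\sup_{|s-t|\le1/n}|Y(s)-Y(t)|,\qquad\varepsilon=e^\lambda w_n^2+\frac1\lambda .$$
As $Y$ is continuous, we can choose $n=n(\lambda)$ so that $\varepsilon\to0$ in probability as $\lambda\to\infty$. All limits below are taken along this sequence.

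Let $N_0,N_1,\dots$ be independent standard Gaussian vectors in $\mathbb R^C$, independent of $\xi$, and put
$$Z_k=\Delta_kY+\sigma_kN_k,\qquad0\le k<n.$$
For $z=(z_0,\dots,z_{n-1})$, define the step path $\hat z(t)=\sum_{k\le nt,\,k<n}z_k$. Doob's inequality, with the bounds $\sum_{j<k}\sigma_j^2\le n\sigma_k^2/\lambda$ and $n\sigma_k^2\ge e^{-\lambda}$, gives for $1\le k\le n$
$$\mathbb E\Big[\sup_{s<k/n}|\hat Z(s)-Y(s)|^2\Bigm|\xi\Big]\le2w_n^2+8d\sum_{j<k}\sigma_j^2\le8d\,n\sigma_k^2\,\varepsilon.\tag{6}$$
Taking $k=n$ shows that $\hat Z\to Y$ uniformly in probability.

**Step 3: A likelihood with two factors.** Let $\phi_k$ be the density of $\sigma_kN_k$, and define
$$p(z\mid\xi)=\prod_{k<n}\phi_k(z_k-\Delta_kY),\qquad q(z\mid\xi)=\prod_{k<n}\phi_k\big(z_k-\Delta_kX_C^{\hat z}\big).$$
The first is the density of $Z$ given $\xi$. The second is also a probability density, since $\Delta_kX^{\hat z}$ depends on $z$ only through $z_0,\dots,z_{k-1}$. Grouping the coordinates of $C$ by side gives
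$$q(z\mid\xi)=q_1(z,\xi_1)\,q_2(z,\xi_2).\tag{7}$$

With $D_k=(\Delta_kX_C^{\hat Z}-\Delta_kY)/\sigma_k$, we have
$$\log\frac{p(Z\mid\xi)}{q(Z\mid\xi)}=\sum_{k<n}\Big(\tfrac12|D_k|^2-N_k^\top D_k\Big).$$
Here $N_k$ is independent of $(\xi,D_k)$, and $\mathbb E[|D_k|^2\mid\xi]\le8dc^2\varepsilon/n$ by (5) and (6). Hence $\int p\log(p/q)\,\mathrm dz\le4dc^2\varepsilon$. By Pinsker's inequality and bounded convergence,
$$\delta:=\mathbb E\int|p(z\mid\xi)-q(z\mid\xi)|\,\mathrm dz\to0.$$

**Step 4: Conclusion.** Put $\bar p(z)=\mathbb E\,p(z\mid\xi)$. For a Borel function $h=h(\xi)$ with $|h|\le1$, put $h^p(z)=\mathbb E[h\,p(z\mid\xi)]/\bar p(z)$. Define $\bar q$ and $h^q$ in the same way. For such functions $h_1(\xi_1)$ and $h_2(\xi_2)$, (7) and the independence of $\xi_1,\xi_2$ give
$$(h_1h_2)^q=h_1^q\,h_2^q.$$
So it suffices to show that $h^q(Z)\to\mathbb E[h\mid Y]$ in probability for every $h$.

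First, since $|h^q|\le1$,
$$\bar p\,|h^p-h^q|\le|\bar ph^p-\bar qh^q|+|\bar q-\bar p|\le2\,\mathbb E|p(z\mid\xi)-q(z\mid\xi)|.$$
As $\bar p$ is the density of $Z$, integrating over $z$ gives $\mathbb E|h^p(Z)-h^q(Z)|\le2\delta\to0$.

Second, let $H=\mathbb E[h\mid Y]$. The vector $Z$ is a function of $Y$ and of variables independent of $\xi$, so $h^p(Z)=\mathbb E[h\mid Z]=\mathbb E[H\mid Z]$. Let $\psi$ be a bounded continuous function of finitely many values of a path. Conditional expectation is an orthogonal projection, so Step 2 gives
$$\|H-h^p(Z)\|_2\le\|H-\psi(\hat Z)\|_2\longrightarrow\|H-\psi(Y)\|_2 .$$
The variables $\psi(Y)$ are dense in $L^2(\sigma(Y))$. Hence $h^p(Z)\to H$ in $L^2$, which completes the proof. ∎

## Appendix C. Proofs of Section 4

*Proof of Theorem 4.1.* A cut of $G$ extends to a cut of $G^+$ by adding to each side its exogenous parents. The sides stay disjoint because no bidirected edge joins them, and the extension respects SCCs if the original cut does. Rule 1 therefore follows from Lemmas 3.2, 2.2 and 3.4.

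Put $C'=B\cup C$ for Rule 2 and $C'=C$ for Rule 3. Lemma 3.2 gives a $C'$-cut of $G_B$ that respects SCCs, with $A\subseteq U_1$ and $R_B\subseteq U_2$. No $v\in B$ lies in $U_1$, since otherwise $R_v\in\mathrm{pa}(U_1)\subseteq C'$. Delete $R_B$ and extend the cut to $G^+$.

Fix the maps $J_O$ of Lemma 2.2. The solution under $\mathrm{do}(X_B=x_B)$ satisfies, for each SCC $S$ of $G$,
$$X_{S\cap B}=x_{S\cap B},\qquad X_{S\setminus B}=J_{S\setminus B}\big(X_{\mathrm{pa}^+(S\setminus B)}\big).$$
Since $\mathrm{pa}^+(S\setminus B)\subseteq\mathrm{pa}^+(S)\cup(S\cap B)$, this expresses $X_S$ as a Borel function of $X_{\mathrm{pa}^+(S)}$. For $S\subseteq U_1$ that function is $J_S$, as it is without intervention.

Lemma 3.4 thus gives the same kernel $Q_1$ with and without intervention. Its $A$-marginal $Q$ is a version of $\mathbb P(X_A\mid X_{C'})$. For every $x_B$, it is also a version of $\mathbb P(X_A\mid\mathrm{do}(X_B=x_B),X_{C'})$.

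Consequently, any version of $\mathbb P(X_A\mid\mathrm{do}(X_B=x_B),X_C=x_C)$ equals $Q(x_B,x_C)$ in Rule 2, and $Q(x_C)$ in Rule 3, for $\mathbb P(X_C\mid\mathrm{do}(X_B=x_B))$-a.e. $x_C$. In Rule 3, absolute continuity makes this hold $\mathbb P(X_C)$-a.s., as required. In Rule 2, it makes this hold $\mathbb P(X_C\mid X_B=x_B)$-a.s. for $\mathbb P(X_B)$-a.e. $x_B$, and integrating over $x_B$ finishes the proof. ∎
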